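# Can Players Who See Only Their Own Payoffs Cooperate Efficiently?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Folk theorems for repeated games with imperfect monitoring restrict the distribution of signals. We show that efficiency needs no such restriction when players observe their own realized payoffs and can talk in public. In every finite game, subject to a dimension condition with three or more players, each efficient payoff that strictly dominates a stage Nash payoff is a limit of sequential equilibrium payoffs as players become patient. There is no mediator and there are no side payments. Signals may be coarse, arbitrarily correlated, and blind to some deviations. With two players, Nash equilibria approach every efficient and strictly individually rational payoff, and sequential equilibria do so when signals have full support.

*Keywords:* repeated games, private monitoring, cheap talk, folk theorem, random auditing, secret price cuts.

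## 1 Introduction

In the early 1990s, five producers of the feed additive lysine fixed prices and divided the world market. Each knew its own sales but could not see the deals its rivals made. Every month the firms reported their sales to the cartel, in figures they were free to invent (Harrington and Skrzypacz, 2011). They faced the problem described by Stigler (1964). A firm that has had a bad month cannot tell weak demand from a secret price cut, and its rivals cannot tell whether it has had a bad month.

Is seeing one's own payoff, and being able to talk, enough for patient players to cooperate efficiently? Existing answers ask for more. Signals must reveal deviations, or identify the deviator, or be correlated in a particular way, or else the players must have side payments or a mediator. There is reason to suspect that something more is needed. When a bad outcome does not show who caused it, everyone must apparently be punished, and the resulting loss can persist however patient the players are (Radner, Myerson, and Maskin, 1986).

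We show that nothing more is needed of the signals. One player acts as an auditor. With a small probability she secretly departs from the efficient action, and she later says when she did so. A second player covers any large deficit in the incentive scheme at the end of a long block of periods. He also receives payments that depend on the auditor's departures. He cannot influence her random draws, so these payments leave his incentives alone. They can nevertheless be scaled to cancel the news about the deficit in his own signals. Whatever he has seen, he regards a large deficit as very unlikely.

There are two main results. First, with any number of players and any finite signal structure, every efficient payoff that strictly dominates a stage Nash payoff is a limit of sequential equilibrium payoffs (Proposition 3 and Corollary 1). With three or more players, this requires a full-dimensional payoff set.

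Second, with two players the stage Nash payoff can be replaced by the minmax payoff (Proposition 4 and Corollary 2). This identifies exactly which efficient payoffs patient players can approach. The equilibria are Nash for every signal structure and sequential under full support. An example shows that the replacement is impossible with three players.

**Related literature.** The closest result is that of Chan and Zhang (2016). They obtain approximate efficiency with communication and observed payoffs, without requiring that deviations be detectable. They assume side payments, a signal distribution with full support, and a unique efficient outcome. We drop all three assumptions. Full support matters because it excludes signals that are even partly public. Ashkenazi-Golan and Lehrer (2019) obtain strictly efficient payoffs for two players who observe their stage payoffs with positive probability and can communicate at a cost. We allow any number of players, whose realized payoffs may be arbitrarily noisy.

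Most other folk theorems rest on statistical conditions. With public signals, Fudenberg, Levine, and Maskin (1994) note that efficient actions are enforceable, and they assume pairwise identifiability to enforce them without waste. Compte (1998) and Kandori and Matsushima (1998) introduce communication under private monitoring, and their conditions are varied or relaxed by Fudenberg and Levine (2007), Obara (2009), and McLean, Obara, and Postlewaite (2024). Li (2012) proves a Nash-threat theorem in which players occasionally leave the efficient profile to acquire the information that detects deviations. Sugaya (2022) dispenses with communication for generic and sufficiently rich signals.

General signal structures are better understood when incentives need hold only approximately. Lehrer (1992b) studies undiscounted two-player games with observed payoffs, and Fudenberg and Levine (1991) prove an approximate folk theorem. Renault and Tomala (2004) characterize undiscounted payoffs with a mediator, whom Liu (2017) replaces by cheap talk among three or more players. Sugaya (2015) studies the discounted limit with a mediator. Our equilibria are exact, discounted, and unmediated.

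The proof borrows several tools. Undetectable deviations are defined as in Lehrer (1992a) and Renault and Tomala (2004), and the passage from detection to transfers follows Rahman (2012). Linking periods is due to Abreu, Milgrom, and Pearce (1991). Truncating a score and correcting for the truncation appears in Fong et al. (2011) and Chan and Zhang (2016). Kandori and Obara (2006) and Rahman (2014) show that secret actions can make incentives cheaper, and Chan and Zhang (2023) trace the limits of linking to events that become self-evident. The new steps are a decomposition that hides the budget from one player under every signal structure (Lemma 2) and the mutual punishment of Section 5.

**Outline.** Section 2 describes the game. Section 3 provides incentives within a period, Section 4 links periods and gives the folk theorem, and Section 5 considers minmax punishments. Section 6 concludes. The Appendix contains the proofs.

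## 2 The Players and Their Signals

There are $n\ge2$ players. In each period, player $i$ chooses an action $a_i$ from a finite set $A_i$ and privately observes a signal $y_i$ from a finite set $Y_i$. The signal profile has distribution $q(y\mid a)$, and expected payoffs are $u(a)\in\mathbb R^n$.

We call $z_i=(a_i,y_i)$ player $i$'s *observation*. Let $Z_i$ contain the pairs for which $y_i$ has positive probability under $(a_i,a_{-i})$ for some $a_{-i}$. Write $Z=\prod_iZ_i$ and $q(z)=q(y\mid a)$. Signals have *full support* if $q(y\mid a)>0$ for all $y$ and $a$. We assume this only where stated.

Our standing assumption is that for all $i\ne l$ there is a function $r_{il}$ with
$$
u_l(a)=\sum_y q(y\mid a)\,r_{il}(z_{-i})\qquad\text{for every }a. \tag{1}
$$
It holds whenever players observe their own realized payoffs, since $r_{il}$ can then be $l$'s realized payoff, a function of $z_l$. It also holds for arbitrary payoffs under *individual full rank*, meaning that for each $i$ and $a_{-i}$ the distributions of $y_{-i}$ induced by $i$'s actions are linearly independent.

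After observing their period-$t$ signals, players hold two rounds of simultaneous, costless, public talk. Each announces a bit and then an element of $Z_i^t$, whose coordinates can serve as reports on periods $1,\dots,t$. Whenever a construction leaves a bit or coordinate unused, the player draws it uniformly and everyone ignores it.

Payoffs in the repeated game are $(1-\delta)\,\mathbb E\sum_t\delta^{t-1}u(a^t)$. Let $N(\delta)$ and $E(\delta)$ be the sets of Nash and sequential equilibrium payoffs, with consistency of beliefs defined by pointwise limits. A payoff is a *limit* of such payoffs if its distance from the set tends to zero as $\delta\to1$.

The feasible set is the convex hull of the vectors $u(a)$. A feasible $v$ is *efficient* if no other feasible vector is at least as large in every coordinate. We write $v\gg v'$ for strict inequality in every coordinate.

**Deviations that leave no evidence.** A mixed action $\sigma_i$ *imitates* $\alpha_i$ if there is a garbling $\rho_i:Z_i\to\Delta(Z_i)$ such that
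$$
\sum_{z_i}\sigma_i(a_i)\,\rho_i(z_i'\mid z_i)\,q(z_i,z_{-i})=\alpha_i(a_i')\,q(z_i',z_{-i})
\qquad\text{for all }z_i',z_{-i}. \tag{2}
$$
A player who uses $\sigma_i$ and reports her garbled observation looks exactly like an honest player of $\alpha_i$, whatever the others do.

A profile $\alpha$ of independent mixed actions is *immune* if no player has a $\sigma_i$ that imitates $\alpha_i$ and satisfies $u_i(\sigma_i,\alpha_{-i})>u_i(\alpha)$. Define
$$
V\triangleq\operatorname{co}\{u(\alpha):\alpha\text{ is immune}\}.
$$

**Lemma 1.** *(a) Suppose $\sigma_l$ imitates $\alpha_l$ for every $l$ in a set $J$, and fix the actions of the players outside $J$. Under $\sigma_J$, the garbled observations of $J$ and the true observations of the others have the joint distribution that true observations have under $\alpha_J$. Each player outside $J$ has the same payoff under $\sigma_J$ as under $\alpha_J$.*

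*(b) $V$ contains every stage Nash payoff and every efficient payoff.*

The content of Lemma 1 is that a deviation nobody can detect hurts nobody. At an efficient profile, such a deviation therefore cannot be profitable. Under individual full rank, a mixed action imitates only itself, so $V$ is the whole feasible set.

## 3 Incentives within a Period

### 3.1 Enforcing random audits

Suppose for now that each player reports an observation $m_i\in Z_i$ and receives a transfer $f_i(m)$ from an outside source. We would like every player to take every action with some probability. That may be impossible, because some actions may have cheaper substitutes that nobody can detect. It is enough that each player imitate a completely mixed action.

**Proposition 1.** *Let $\alpha$ be completely mixed and $\kappa>0$. There are mixed actions $\sigma_i$ imitating $\alpha_i$, transfers $f:Z\to\mathbb R^n$, and $\gamma>0$ with the following properties for each $i$, when the others play $\sigma_{-i}$ and report truthfully.*

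*(a) Each $z_i\in Z_i$ has positive probability given $a_i$. It therefore induces a belief $\pi_i(\cdot\mid z_i)$ about $z_{-i}$.*

*(b) Playing $\sigma_i$ is optimal, and a truthful report is optimal after every $z_i$. A report $m_i$ with $\pi_i(\cdot\mid m_i)\ne\pi_i(\cdot\mid z_i)$ lowers the conditional expected transfer by at least $\gamma$.*

*(c) If $\alpha$ tends to an immune profile $\alpha^0$ and $\kappa\to0$, then $u(\sigma)\to u(\alpha^0)$.*

Proposition 1 shows that audits can be enforced at almost no cost in stage payoffs. We call a report a *lie* if it corresponds to a different belief from the true observation. By part (b), every lie has a cost bounded away from zero. The transfers may become large as audits become rare, and nothing so far makes them balance.

### 3.2 Hiding the budget

Fix the profile $\sigma$ of Proposition 1. Think of $B(z)$ as a weighted sum of the transfers, which the players must finance themselves.

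**Lemma 2.** *For any two players $j\ne k$, every function $B:Z\to\mathbb R$ can be written as*
$$
B(z)=g(z_k)+b(z_j)+h(z), \tag{3}
$$
*where:*

*(a) $g$ has mean zero under $(a_j,\sigma_{-j})$ for every $a_j$;*

*(b) $b$ has the same mean under $(a_k,\sigma_{-k})$ for every $a_k$;*

*(c) $\sum_{z_{-k}}\pi_k(z_{-k}\mid z_k)\,h(z)=0$ for every $z_k\in Z_k$.*

Lemma 2 splits any budget into two parts that can be financed without distortion and a third that player $k$ cannot predict. Player $j$ can be charged $g$, because neither her action nor her report changes its mean. Player $k$ can be charged $b$ for the same reason.

To see why the split exists, take what $k$'s observation tells him about the budget and regress it on what it tells him about $j$'s random draw. The explained part can be cancelled by a payment that depends on the draw. The residual is uncorrelated with the draw. Since the draw ranges over all of $j$'s actions, no action of hers can move the residual's mean.

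### 3.3 A partnership example

Two partners either work, at cost $4$, or shirk. Output is good with probability $3/4$, $1/2$, or $1/4$ when two, one, or none work. Good output pays each partner $12$, and bad output pays nothing. Shirking gains $1$ and raises the chance of bad output by $1/4$, so a fine of $4$ for bad output just deters it. Output does not reveal who shirked, and the two fines destroy $8$ on an event that both partners see.

Now let $k$ work and let $j$ shirk with a small probability $\eta$. Player $k$ believes that she shirked with probability $2\eta/(1+\eta)$ after bad output and $2\eta/(3-\eta)$ after good output. Pay him
$$
\frac{2(1+\eta)(3-\eta)}{\eta(1-\eta)}
$$
whenever she admits to shirking. She is willing to admit it, since the payment is not hers, and his effort cannot change how often she does.

He now expects this payment to be exactly $8$ higher after bad output than after good output. Both fines still provide incentives, but output no longer changes his forecast of total transfers.

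## 4 Efficiency with Patient Players

### 4.1 Linking periods

Transfers must ultimately be delivered through future play. Consider a block of $T$ periods with talk, and write $D=\sum_{t=1}^T\delta^{t-1}$.

A *contract* specifies transfers $x(m)\in\mathbb R^n$ as a function of all the messages $m$ in the block. It also specifies a Nash equilibrium of the block game with payoffs $\sum_t\delta^{t-1}u(a^t)+x(m)$. Let $U$ be the expected payoff vector in that equilibrium.

The *score* $K(\lambda)$ of a direction $\lambda\ne0$ is the supremum of the numbers $s$ with the following property. There are $T$ and $C$ such that, for every $\delta$ close enough to one, some $T$-period contract satisfies
$$
\|U-x(m)\|\le C\quad\text{and}\quad\lambda\cdot[U-x(m)]\ge Ds\qquad\text{for every }m. \tag{4}
$$

**Lemma 3.** *If $K(\lambda)>\lambda\cdot v$ for every $\lambda\ne0$, then $v\in N(\delta)$ for every $\delta$ close enough to one.*

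Lemma 3 is the method of Abreu, Pearce, and Stacchetti (1990) and Fudenberg and Levine (1994), applied to blocks. What remains is to bound the scores.

**Proposition 2.** *If $\lambda$ has a positive coordinate, then $K(\lambda)\ge\sup_{v\in V}\lambda\cdot v$.*

Proposition 2 shows that, in these directions, the inability to identify a deviator costs nothing in the limit. Players follow $\sigma$ for a long block and report simultaneously at its end. Players $j$ and $k$ finance $g$ and $b$, and $k$ also pays any excess of the accumulated $h$ over $\varepsilon T$.

By Lemma 2(c), he expects that excess to be exponentially small after every sequence of observations. Even a small distortion could stop him from randomizing, so he is refunded the expected excess, computed from his own reports. The refund is too small to be worth a single lie.

### 4.2 The folk theorem

Let $v^0$ be any convex combination of stage Nash payoffs.

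**Proposition 3.** *If $v$ is in the interior of $V$ and $v\gg v^0$, then $v\in E(\delta)$ for every $\delta$ close enough to one.*

**Corollary 1.** *Suppose that $n=2$ or that $V$ has nonempty interior. Every efficient payoff $v\gg v^0$ is a limit of sequential equilibrium payoffs.*

Corollary 1 answers the question with which we began. Under individual full rank, Proposition 3 also gives the Nash-threat theorem for the whole feasible set, with no condition that distinguishes one player's deviations from another's.

By Lemma 1(b), the dimension condition holds whenever the efficient payoffs and the stage Nash payoffs do not all lie in one hyperplane. It is automatic if the stage game lets each player make a publicly observed payment to any other. The payoffs that maximize total surplus then span a hyperplane, and a strictly dominated $v^0$ lies below it.

## 5 Harsher Punishments

### 5.1 Two players

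Let $n=2$, write $j$ for the opponent of $i$, and let $\underline v_i=\min_{\alpha_j}\max_{a_i}u_i(a_i,\alpha_j)$.

**Proposition 4.** *Suppose $v$ is in the interior of $V$ and $v\gg\underline v$. For every $\delta$ close enough to one:*

*(a) $v\in N(\delta)$;*

*(b) if signals have full support, $v\in E(\delta)$.*

Proposition 4 requires a contract that holds both players near their minmax payoffs. Each must be rewarded for punishing the other, and rewards need a floor. A player who knew that she had reached the floor would stop punishing. She must therefore be able to announce bad luck and be released, without telling the opponent anything about his own reward and without making her bad luck worth provoking.

Two devices achieve this. After each period, a coin selects the one player whose conduct counts in that period. She reports at once, while the opponent withholds his observation until the block ends. Random selection of a reporter is also used by Sugaya (2022).

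The opponent's compensation for her release is then made proportional to a martingale built from the function $g$ of Lemma 2. The martingale is large whenever she must be released, yet he cannot change its mean.

**Corollary 2.** *Let $n=2$ and suppose some feasible payoff strictly dominates $\underline v$. An efficient payoff $v$ is a limit of Nash equilibrium payoffs if and only if $v\ge\underline v$. Under full support, the same holds for sequential equilibrium payoffs.*

The attainable part of the efficient frontier is thus the same as under perfect monitoring.

### 5.2 Three players

With more players, the joint rationality constraints of Renault and Tomala (2004) rule out such a result. Let players 1 and 2 each consent or veto, and let player 3 choose $L$ or $R$. Everyone observes player 3's action and whether there was at least one veto. Payoffs are as follows.

| | $L$ | $R$ |
|---|---|---|
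| No veto | $(1/4,\,1/4,\,1)$ | $(0,0,0)$ |
| Veto | $(1,0,0)$ | $(0,1,0)$ |

Payoffs are observed, and every minmax payoff is zero. The set $V$ contains all four vectors, so it has nonempty interior. The vector $(1/4,1/4,1)$ is efficient and strictly individually rational.

Take any Nash equilibrium of the repeated game. Player 1 can veto in every period while talking as though she had taken the actions that her strategy draws. Player 2 can do the same. The two deviations give the same distribution of messages and of player 3's actions, so the two deviation payoffs sum to one. Hence $v_1+v_2\ge1$ in every equilibrium, at every discount factor.

## 6 Conclusion

Patient players who see their own payoffs and can talk can approach every efficient payoff that strictly improves on a stage equilibrium, whatever else their signals reveal. A harmful deviation always leaves statistical evidence with its victims. Rare secret audits allow that evidence to be used with almost no waste, even when it does not identify the deviator.

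Three questions remain. We have not removed the dimension condition for three or more players. Without full support, our minmax punishments are shown only to form a Nash equilibrium, because a player might catch her opponent in a lie. Finally, we do not know whether observed payoffs alone suffice when players cannot talk.

## Appendix: Proofs

We use one form of the Azuma–Hoeffding inequality. If $H$ is a sum of at most $T$ martingale differences, each at most $2M$ in absolute value, then $\Pr(H>\varepsilon T)\le e^{-\varepsilon^2T/(8M^2)}$. Consequently,
$$
\mathbb E(H-\varepsilon T)^+\le\zeta_T\triangleq2MT\,e^{-\varepsilon^2T/(8M^2)}, \tag{5}
$$
and likewise for $-H$. For fixed $M$ and $\varepsilon$, $\zeta_T\to0$.

### A.1 Proof of Lemma 1

1. **Distributions.** Applying (2) to one member of $J$ at a time gives
$$
\sum_{z_J}\Big[\prod_{l\in J}\sigma_l(a_l)\rho_l(z_l'\mid z_l)\Big]q(z_J,z_{-J})=\Big[\prod_{l\in J}\alpha_l(a_l')\Big]q(z_J',z_{-J}).
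$$
This is the first claim.

2. **Payoffs.** Summing (2) for player $l$ over $z_l'$ shows that $\sigma_l$ and $\alpha_l$ induce the same distribution of $y_{-l}$ against every $a_{-l}$. By (1), $u_i(\sigma_l,a_{-l})=u_i(\alpha_l,a_{-l})$ for all $i\ne l$. Replacing the actions in $J$ one at a time proves part (a).

3. **Membership in $V$.** A stage Nash equilibrium is immune by definition. An efficient payoff is a convex combination of efficient vectors $u(a)$. If such an $a$ were not immune, a profitable imitation would raise one player's payoff and, by part (a), leave the others unchanged. That contradicts efficiency. ∎

### A.2 Proof of Proposition 1

We solve each player's problem against honest players of $\alpha_{-i}$ and then transfer the solution to $\sigma_{-i}$.

1. **Choose the action.** Suppose the others play $\alpha_{-i}$, and denote their observations by $z'_{-i}$. The probability of $y_i$ given $a_i$ is
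$$
p_i(z_i)=\sum_{z'_{-i}}\alpha_{-i}(a'_{-i})\,q(z_i,z'_{-i}).
$$
It is positive on $Z_i$ because $\alpha$ is completely mixed. Let $\pi_i'(\cdot\mid z_i)$ be the resulting belief, and put
$$
I_i(a_i)=\sum_{y_i}p_i(z_i)\,\|\pi_i'(\cdot\mid z_i)\|^2\in[0,1].
$$
Choose $(\sigma_i,\rho_i)$ to maximize $\sum_{a_i}\sigma_i(a_i)[u_i(a_i,\alpha_{-i})+\kappa I_i(a_i)]$ subject to (2). This is a linear program on a polytope, in the variables $\sigma_i(a_i)$ and $\sigma_i(a_i)\rho_i(z_i'\mid z_i)$. It is feasible, since $\alpha_i$ imitates itself.

2. **Price the constraints.** Multiply each constraint by the positive probability that $\alpha_{-i}$ gives to the others' actions in it. By linear programming duality, there are multipliers $\varphi_i(z')$ such that the chosen pair maximizes
$$
\sum_{a_i}\sigma_i(a_i)\Big[u_i(a_i,\alpha_{-i})+\kappa I_i(a_i)+\sum_{y_i}p_i(z_i)\sum_{z_i'}\rho_i(z_i'\mid z_i)\,\Phi_i(z_i,z_i')\Big]
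$$
over all pairs $(\sigma_i,\rho_i)$, where $\Phi_i(z_i,z_i')=\sum_{z'_{-i}}\pi_i'(z'_{-i}\mid z_i)\varphi_i(z')$. Let $z_i^*(z_i)$ maximize $\Phi_i(z_i,\cdot)$. Every action in the support of $\sigma_i$ then maximizes
$$
u_i(a_i,\alpha_{-i})+\kappa I_i(a_i)+\sum_{y_i}p_i(z_i)\,\Phi_i\big(z_i,z_i^*(z_i)\big). \tag{6}
$$

3. **Add a quadratic scoring rule.** Define
$$
f_i'(m_i,z'_{-i})=\varphi_i\big(z_i^*(m_i),z'_{-i}\big)+\kappa\big[2\pi_i'(z'_{-i}\mid m_i)-\|\pi_i'(\cdot\mid m_i)\|^2\big].
$$
Given $z_i$, the truth maximizes the expectation of the first term. The second term has expectation
$$
\kappa\|\pi_i'(\cdot\mid z_i)\|^2-\kappa\|\pi_i'(\cdot\mid z_i)-\pi_i'(\cdot\mid m_i)\|^2.
$$
Truthful reporting is therefore optimal, and it makes the value of action $a_i$ equal to (6). Let $\gamma$ be $\kappa$ times the smallest positive squared distance between two such beliefs of the same player, or $1$ if there is none.

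4. **Pass to the actual profile.** Set
$$
f_i(m)=\sum_{z'_{-i}}\Big[\prod_{l\ne i}\rho_l(z_l'\mid m_l)\Big]f_i'(m_i,z'_{-i}).
$$
By Lemma 1(a), player $i$ has the same signal probabilities, stage payoffs, and conditional expected transfers against truthful players of $\sigma_{-i}$ as in steps 1–3. Moreover,
$$
\pi_i(z_{-i}\mid z_i)=\frac{\sigma_{-i}(a_{-i})}{\alpha_{-i}(a_{-i})}\,\pi_i'(z_{-i}\mid z_i),
$$
so observations with different $\pi_i$ have different $\pi_i'$. This proves parts (a) and (b).

5. **Take limits.** By Lemma 1(a) and step 1,
$$
u_i(\sigma)=u_i(\sigma_i,\alpha_{-i})\ge u_i(\alpha)-\kappa.
$$
As $\alpha\to\alpha^0$, every limit point of $(\sigma_i,\rho_i)$ satisfies (2) for $\alpha_i^0$. Immunity gives $\limsup u_i(\sigma)\le u_i(\alpha^0)$, which proves part (c). ∎

### A.3 Proof of Lemma 2

1. **Run the regression.** Let $z_j'=(a_j',y_j')$ be $j$'s garbled observation. For $\omega:A_j\to\mathbb R$, define
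$$
b(z_j)=\sum_{z_j'}\rho_j(z_j'\mid z_j)\,\omega(a_j'),\qquad
g(z_k)=\sum_{z_{-k}}\pi_k(z_{-k}\mid z_k)\,[B(z)-b(z_j)],
$$
and $h=B-g-b$. Part (c) holds for every $\omega$. Choose $\omega$ to minimize $\mathbb E[g(z_k)^2]$ under $\sigma$. This is a finite-dimensional least-squares problem, so a minimizer exists.

2. **Use the normal equations.** The derivative of $g(z_k)$ with respect to $\omega(a_j)$ is $-\Pr(a_j'=a_j\mid z_k)$. The first-order conditions are therefore
$$
\mathbb E\big[g(z_k)\mathbf 1\{a_j'=a_j\}\big]=0\qquad\text{for every }a_j\in A_j.
$$
By Lemma 1(a) with $J=\{j\}$, the left side is $\alpha_j(a_j)$ times the mean of $g$ under $(a_j,\sigma_{-j})$. Since $\alpha_j(a_j)>0$, part (a) follows.

3. **Check the other payment.** By the same lemma, $a_j'$ has distribution $\alpha_j$ whatever $k$ does. The mean of $b$ is thus $\sum_{a_j}\alpha_j(a_j)\omega(a_j)$ for every $a_k$, which proves part (b). ∎

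### A.4 Proof of Lemma 3

We keep promised payoffs inside a small ball around $v$.

1. **Select finitely many contracts.** For each unit vector $\lambda$, (4) gives a family of contracts, indexed by $\delta$, for which $Dv-U+x(m)$ is bounded and its inner product with $\lambda$ is negative and bounded away from zero. The same family serves all nearby directions. By compactness, finitely many families cover the unit sphere.

   Hence there are $\chi,\bar C,\varepsilon>0$ with the following property. For every unit $\lambda$ and every $\delta$ near one, one of these contracts satisfies
$$
\lambda\cdot d(m)\le-\chi,\qquad\|d(m)\|\le\bar C,\qquad\text{where }d(m)\triangleq Dw-U+x(m),
$$
for all $m$ and all $w$ with $\|w-v\|\le\varepsilon$.

2. **Update the promise.** At a promise $w$ in this ball, use the contract for the direction of $w-v$, choosing any direction if $w=v$. Let the next promise be
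$$
w'=w+\theta\,d(m),\qquad\theta=(1-\delta)\delta^{-T}.
$$
Then
$$
\|w'-v\|^2\le\|w-v\|^2-2\theta\chi\|w-v\|+\theta^2\bar C^2.
$$
Take $\delta$ so large that $\theta\le\min\{\varepsilon\chi/\bar C^2,\ \varepsilon/(2\bar C)\}$ for each family. If $\|w-v\|\ge\varepsilon/2$, the distance from $v$ does not increase. Otherwise the triangle inequality keeps $w'$ in the ball.

3. **Verify incentives.** Start at $v$. In each block, players follow the current contract and ignore their observations from earlier blocks. Along every path,
$$
(1-\delta)\sum_{t=1}^T\delta^{t-1}u(a^t)+\delta^Tw'=w+(1-\delta)\Big[\sum_{t=1}^T\delta^{t-1}u(a^t)+x(m)-U\Big]. \tag{7}
$$
Coordinate $i$ of the bracket has mean zero if $i$ conforms, and mean at most zero if she deviates. Iterate (7) over blocks. Because promises are bounded, conforming from the start of any block yields $w_i$, and no strategy yields more. ∎

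### A.5 Proof of Proposition 2

Let $\lambda_k>0$. Steps 1–4 treat the case in which $\lambda_j\ne0$ for some $j\ne k$.

1. **Finance the predictable parts.** Fix an immune $\alpha^0$ and $\varepsilon>0$. Use Proposition 1 to choose $\sigma$, $f$, and $\gamma$ with $\lambda\cdot u(\sigma)\ge\lambda\cdot u(\alpha^0)-\varepsilon$. Apply Lemma 2 to $B=\lambda\cdot f$, and set
$$
\hat f_j=f_j-\frac{g(m_k)}{\lambda_j},\qquad\hat f_k=f_k-\frac{b(m_j)}{\lambda_k},\qquad\hat f_i=f_i\quad(i\ne j,k).
$$
By Lemma 2(a) and (b), Proposition 1(b) holds for $\hat f$ with the same $\gamma$. Also $\lambda\cdot\hat f=h$.

2. **Define the contract.** Let $M>0$ bound $|h|$. Choose $T$ with $\zeta_T\le\min\{\varepsilon T,\lambda_k\gamma/2\}$, and take $\delta^{T-1}\ge1/2$. Players use $\sigma$ independently in each period and report all $T$ observations truthfully in the final round of talk. Put
$$
H(m)=\sum_t\delta^{t-1}h(m^t),\qquad\psi(m)=(H(m)-\varepsilon T)^+.
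$$
Let $c(m_k)$ be the expectation of $\psi(m_k,m_{-k})$ when the $m_{-k}^t$ are independent with distributions $\pi_k(\cdot\mid m_k^t)$. Lemma 2(c) and (5) give $0\le c(m_k)\le\zeta_T$ for every sequence $m_k$. The transfers are
$$
x_i(m)=\sum_t\delta^{t-1}\hat f_i(m^t)-\mathbf 1\{i=k\}\,\frac{\psi(m)-c(m_k)}{\lambda_k}.
$$

3. **Verify incentives at every history in the block.** Suppose the others conform. Whatever actions $i$ has taken, her signals have positive probability. Given her observations, the $z_{-i}^t$ are independent with distributions $\pi_i(\cdot\mid z_i^t)$. For $i\ne k$, the payoff is a sum of the one-period payoffs in step 1, so conforming is optimal at every history.

   Now consider $k$'s final message. If it contains no lie, $\psi-c$ has conditional mean zero by the definition of $c$, and the truth maximizes the remaining sum. If it contains a lie, the sum falls by at least $\gamma/2$ in expectation. The last term adds at most $\zeta_T/\lambda_k\le\gamma/2$, because $\psi\ge0$.

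   Truth is thus optimal after every sequence of observations, and it makes the conditional mean of the last term zero. Player $k$'s choice of actions also reduces to the one-period problem.

4. **Compute the score.** In equilibrium, $\mathbb E[\lambda\cdot x]=0$, so $\lambda\cdot U=D\,\lambda\cdot u(\sigma)$. For every $m$,
$$
\lambda\cdot x(m)=H(m)-\psi(m)+c(m_k)\le2\varepsilon T\le4\varepsilon D.
$$
Transfers are bounded uniformly in $\delta$. Hence $K(\lambda)\ge\lambda\cdot u(\alpha^0)-5\varepsilon$, where $\alpha^0$ and $\varepsilon$ were arbitrary.

5. **Treat a single nonzero coordinate.** Suppose $\lambda_i=0$ for all $i\ne k$. Let $\mu_k=1$, and choose the other $\mu_i>0$ so small that a pure profile $a^*$ maximizing $\mu\cdot u$ also maximizes $u_k$. With $T=1$, prescribe $a^*$ and truthful reports. Use the transfers of Groves (1973) for everyone but $k$:
$$
x_k=0,\qquad x_i(m)=\sum_{l\ne i}\frac{\mu_l}{\mu_i}\,r_{il}(m_{-i})\quad(i\ne k).
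$$
No player's report affects her own transfer. By (1), each $i\ne k$ maximizes $\mu\cdot u/\mu_i$, while $k$ maximizes $u_k$. This is a contract, and it gives $K(\lambda)\ge\lambda_k\max_au_k(a)$. ∎

### A.6 Proof of Proposition 3

1. **Cover every direction.** If $\lambda$ has a positive coordinate, Proposition 2 and interiority give $K(\lambda)>\lambda\cdot v$. If $\lambda\le0$ and $\lambda\ne0$, some stage Nash equilibrium with zero transfers gives $K(\lambda)\ge\lambda\cdot v^0>\lambda\cdot v$. Build the strategies of Lemma 3 from these contracts.

2. **Choose beliefs.** Take completely mixed profiles converging pointwise to these strategies. There are countably many information sets, each finite, so the induced beliefs converge along a subsequence.

3. **Check sequential rationality.** By (7), it is enough to check optimality within the current block. In the one-period contracts, actions are optimal and a player's message does not affect her payoff, whatever her beliefs.

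   In the longer contracts, fix any complete history before the block. Given a player's own choices, what she sees within the block has positive probability under the others' prescribed play, and that play does not depend on their earlier observations. Her limit beliefs about the current block are therefore those in step 3 of Section A.5, where optimality was established. ∎

### A.7 Proof of Corollary 1

By Lemma 1(b), $v$ and $v^0$ belong to $V$. If $V$ has nonempty interior, $v$ is a limit of interior points that strictly dominate $v^0$, and Proposition 3 applies to each.

Otherwise $n=2$, and $V$ lies on the upward-sloping line through $v^0$ and $v$. Every efficient payoff is on this line, so $v$ is the only one. It then weakly dominates every feasible payoff and equals $u(a)$ for some pure $a$. That profile is a stage Nash equilibrium, and repeating it yields $v$. ∎

### A.8 Proof of Proposition 4

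We show that $K(\lambda)\ge\lambda\cdot\underline v$ for every nonzero $\lambda\le0$. Proposition 2 and Lemma 3 then give part (a). Fix $\varepsilon>0$ and put $\bar v_i=\underline v_i+\varepsilon$.

1. **Define mutual punishment.** Choose a completely mixed $\alpha$ with $u_i(a_i,\alpha_j)\le\bar v_i$ for both players and all $a_i$. Take $\sigma$, $f$, and $\gamma$ from Proposition 1. By Lemma 1(a),
$$
u_i(a_i,\sigma_j)\le\bar v_i\qquad\text{for all }a_i. \tag{8}
$$
Apply Lemma 2, with $i$ in the role of $k$, to write $f_i=g_i+b_i+h_i$.

   In a *mutual* period, players use $\sigma$ and announce uniform bits. The parity of the bits selects one player. This is a fair coin that neither can bias (Aumann and Maschler, 1995). The selected player reports her observation in the second round of talk. The other reports his in the final round of the block. Player $i$ is credited
$$
\xi_i^t=\bar v_i-u_i(\sigma)+2\cdot\mathbf 1\{i\text{ is selected}\}\,\big[g_i(m_i^t)+h_i(m^t)\big].
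$$
The constant is nonnegative by (8). Dropping $b_i$ changes no incentive, and $g_i+h_i$ has mean zero under $\sigma$. Thus $\sigma_i$ with truthful reporting maximizes the expectation of $u_i+\xi_i^t$, and the maximum is $\bar v_i$. A lie when selected costs at least $2\gamma$.

2. **Define release.** Let $\beta^i$ be a Nash equilibrium of the stage game in which $i$ has payoff $u_i$ and $j$ has payoff $u_j-Qu_i$. Since $j$ could use a minmax action,
$$
u_i(\beta^i)\le\underline v_i+(\max u_j-\min u_j)/Q.
$$
Choose $Q>0$ so that the right side is at most $\bar v_i$.

   When $i$ is *released*, players use $\beta^i$ and $i$ reports truthfully each period. She is credited the constant $\xi_i^t=\bar v_i-u_i(\beta^i)\ge0$. Her opponent is credited
$$
\xi_j^t=\bar v_j-u_j(\beta^i)+Q\,[u_i(\beta^i)-r_{ji}(m_i^t)].
$$
Conforming again maximizes each player's expected stage payoff plus credit, and the maxima are $\bar v_1$ and $\bar v_2$.

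3. **Define the switch.** Let $M>\varepsilon$ bound the absolute values of all credits and of $2g_i$ and $2h_i$. Choose $T$ so large that
$$
\sqrt T\ge2M,\qquad2\zeta_T\le\gamma,\qquad
\max\big\{M,\ \zeta_T,\ \sqrt T\,[\log(2M/\varepsilon)+M^2]\big\}\le\varepsilon T,
$$
and take $\delta^{T-1}\ge1/2$. The block begins with mutual periods, during which
$$
G_i^t=2\delta^{t-1}\mathbf 1\{i\text{ is selected}\}\,g_i(m_i^t),\qquad
W_i^t=\frac{\varepsilon}{M}\prod_{s\le t}\Big(1-\frac{G_i^s}{\sqrt T}\Big).
$$
Let $\tau$ be the first period in which some $W_i^t\ge1$, or $T$ if there is none. Only one of the two numbers changes in a period. The player whose number reaches one is released for periods $\tau+1,\dots,T$.

   For $t\le\tau$ we have $0<W_i^t\le2$. Since $\log(1-x)\ge-x-x^2$ for $|x|\le1/2$, every sequence of reports satisfies
$$
\sum_{s\le t}G_i^s\ge-\sqrt T\,[\log(2M/\varepsilon)+M^2]\ge-\varepsilon T\qquad(t\le\tau). \tag{9}
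$$

4. **Define the transfers.** Put
$$
X_i=\sum_{t\le\tau}\delta^{t-1}\xi_i^t,\qquad\psi_i=(-X_i-4\varepsilon T)^+.
$$
Let $c_i$ be the expectation of $\psi_i$ when, for the periods in which $i$ was selected, the withheld reports $m_j^t$ are replaced by independent draws from $\pi_i(\cdot\mid m_i^t)$. All other messages are held fixed. By (9), Lemma 2(c), and (5), $0\le c_i\le\zeta_T$. Set
$$
x_i=\sum_{t=1}^T\delta^{t-1}\xi_i^t+(\psi_i-c_i)+MT\,W_j^\tau. \tag{10}
$$
Player $i$'s withheld reports, and her reports after her own release, do not affect $x_i$. In the rest of this proof, a lie means a lie told when selected.

5. **Consider strategies without lies.** Suppose $j$ conforms. By Lemma 2(a), $W_j^t$ stopped at $\tau$ is a martingale whatever $i$ does. She therefore cannot change the expectation of the last term in (10).

   Until the final round, $j$'s behavior does not depend on his withheld observations. Given $i$'s information, they are thus independent with distributions $\pi_i(\cdot\mid z_i^t)$. If she never lies, these are the distributions used to define $c_i$, and $\psi_i-c_i$ has conditional mean zero. By steps 1 and 2, conforming is optimal among strategies without lies, from every history at which she has not lied.

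6. **Rule out a first lie.** Suppose $i$ first lies in period $s$, and condition on her information and report at that moment. Let $\mathcal F_t$ be the complete history through period $t$. Because $j$ will report truthfully, $\xi_i^t$ is determined by $\mathcal F_t$. For $t>s$, define
$$
e^t=\bar v_i-\mathbb E\big[u_i(a^t)+\xi_i^t\mid\mathcal F_{t-1}\big]\ge0,\qquad R=\sum_{t=s+1}^T\delta^{t-1}e^t.
$$
Compared with telling the truth and conforming afterward, she loses at least $\gamma+\mathbb E R$ in stage payoffs and credits. By step 5 and $c_i\ge0$, she gains at most $\mathbb E\psi_i$ from the other terms.

   To bound that gain, define
$$
H=\sum_{\substack{t<s\\ i\text{ selected}}}2\delta^{t-1}h_i(m^t),\qquad
H'=\sum_{s<t\le\tau}\delta^{t-1}\big(\xi_i^t-\mathbb E[\xi_i^t\mid\mathcal F_{t-1}]\big).
$$
The terms of $H$ are conditionally independent with mean zero, and those of $H'$ are martingale differences. In a later mutual period, (8) gives $\mathbb E[\xi_i^t\mid\mathcal F_{t-1}]\ge-e^t$. Splitting $X_i$ at period $s$ and using (9),
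$$
X_i\ge(-\varepsilon T+H)-M+(H'-R).
$$
Since $M\le\varepsilon T$,
$$
\psi_i\le R+(-H-\varepsilon T)^++(-H'-\varepsilon T)^+.
$$
By (5), $\mathbb E\psi_i\le\mathbb E R+2\zeta_T\le\mathbb E R+\gamma$. Any strategy is therefore weakly improved by conforming from its first lie onward. With step 5, this shows that we have a contract, and that conforming is optimal from every history at which the player has not lied.

7. **Compute the score.** In equilibrium, $U_i=D\bar v_i+\varepsilon T$. For all messages, $X_i+\psi_i\ge-4\varepsilon T$ and $c_i\le\varepsilon T$. Player $i$'s credits after $\tau$ are nonnegative unless $j$ was released. In that case $W_j^\tau\ge1$, and the last term of (10) covers them. Thus $x_i\ge-5\varepsilon T$ and
$$
U_i-x_i\le D\bar v_i+6\varepsilon T\le D(\underline v_i+13\varepsilon).
$$
Transfers are bounded uniformly in $\delta$. Letting $\varepsilon\to0$ gives $K(\lambda)\ge\lambda\cdot\underline v$ for $\lambda\le0$, and part (a) follows.

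8. **Add sequential rationality.** Assume full support. Change the strategies only where a player has already lied in the current block of a contract from steps 1–4. There she plays a best reply to a conforming opponent for the rest of the block, found by backward induction. Equilibrium payoffs are unchanged.

   Let actions tremble with probability of order $1/\nu$ and messages with probability of order $e^{-\nu}$, and take limit beliefs along a subsequence as $\nu\to\infty$. Each observation is reported at most once, and by full support any report could be true. Every information set is therefore consistent with an opponent who has trembled only in his actions. In the limit, a player is certain that he has reported truthfully and will conform. Her beliefs about his unreported observations in the current block are those used above.

   Steps 5 and 6 give optimality before she lies, and backward induction gives it afterward. The other contracts are covered by Section A.6. This proves part (b). ∎

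### A.9 Proof of Corollary 2

1. **Necessity.** A player obtains at least $\underline v_i$ by best responding in each period to her belief about the opponent's action.

2. **A low point of $V$.** Let each $\alpha_i$ be a minmax action against the opponent. Let $\sigma_i$ maximize $u_i(\cdot,\alpha_j)$ among the imitations of $\alpha_i$. Garblings compose, so any imitation of $\sigma_i$ also imitates $\alpha_i$. By Lemma 1(a), $\sigma$ is immune and $u(\sigma)\le\underline v$.

3. **Sufficiency.** Some efficient $v^*$ satisfies $v^*\gg\underline v$. If $V$ has empty interior, it lies on the upward-sloping line through $u(\sigma)$ and $v^*$. As in Section A.7, $v^*$ is then the only efficient payoff and is a stage Nash payoff.

   Otherwise $V$ has an interior point $v'\gg\underline v$. For any efficient $v\ge\underline v$ and $\eta\in(0,1)$, Proposition 4 applies to $(1-\eta)v+\eta v'$. Let $\eta\to0$. ∎
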